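# A short proof of the Dietrich–Wilson isomorphism tests for black-box groups of most orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietrich and Wilson gave polynomial-time isomorphism tests for abelian and for coprime metacyclic black-box groups whose orders lie in a dense set. We give a short, elementary proof of both theorems, for larger sets of orders. The main observation is that a group is coprime metacyclic exactly when its order is the least common multiple of the orders of the given generators and their pairwise commutators. Recognition is therefore deterministic, works for every factored order, and needs no solvability hypothesis.

## 1. Introduction

A group is given by a generating list $S$, by operations that multiply, invert and test equality, and by its order $n\ge2$. *Polynomial time* means that the number of group operations and bit operations is polynomial in $|S|$ and $\log n$. In an isomorphism test we may assume that the two orders agree.

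A group is *coprime metacyclic* if it is a semidirect product of two cyclic groups of coprime orders. A set of positive integers is *dense* if it has natural density 1. The letters $p,q$ denote primes, $n_p$ is the largest power of $p$ dividing $n$, and $\varphi$ is Euler's function.

### Previous results

The two main theorems of Dietrich and Wilson [2, Theorems 1.1 and 1.2] concern the following sets.

- $\mathcal D$ consists of the $n$ such that, for each $p\mid n$, we have $n_p\le\log n$ if $p\le\log\log n$, and $n_p=p$ otherwise.
- $\hat{\mathcal D}$ consists of the $n\in\mathcal D$ such that no prime divisor $p>\log\log n$ of $n$ divides $q^k-1$ for a prime power $q^k>1$ dividing $n$.

They state that both sets are dense and that there exist:

1. a deterministic polynomial-time isomorphism test for abelian groups of known order $n\in\mathcal D$;
2. a Las Vegas polynomial-time algorithm that tests whether a solvable group of known factored order $n\in\hat{\mathcal D}$ is coprime metacyclic, and decides isomorphism of such groups.

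The current version of [2] warns of errors and gaps and announces a revision of the black-box material. I know of no such revision and of no other proof. The sequel [3] treats all groups of most orders, but takes multiplication tables as input.

For unrestricted orders, Le Gall [4] tests isomorphism of coprime abelian-by-cyclic black-box groups in time $n^{1+o(1)}$. In a closely related model, Bshouty [1] shows that the randomized complexity of abelian isomorphism is $\widetilde\Theta(n^{1/4})$. Both bounds are exponential in $\log n$.

### The result

Put $L=L(n)=(\log_2n)^2$, and define

$$
\begin{aligned}
\mathcal A&=\{n:\ n_p\le L\text{ for every }p\text{ with }p^2\mid n\},\\
\mathcal E&=\{n:\ n_p\le L\text{ for every }p\text{ dividing }\gcd(n,\varphi(n))\}.
\end{aligned}
$$

**Theorem 1.** *The sets $\mathcal A\supseteq\mathcal D$ and $\mathcal E\supseteq\hat{\mathcal D}$ are dense, and there are polynomial-time algorithms of the following kinds.*

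**(a)** *A deterministic isomorphism test for abelian groups of known order $n\in\mathcal A$. The factorization of $n$ is not needed.*

**(b)** *A deterministic test of whether an arbitrary group, of arbitrary known factored order, is coprime metacyclic.*

**(c)** *A Las Vegas isomorphism test for coprime metacyclic groups of known factored order $n\in\mathcal E$.*

This contains both theorems of [2], for every order that they cover. Part (b) removes the randomness, the solvability hypothesis and the restriction on $n$ from their recognition algorithm. Section 6, which is not needed for Theorem 1, also makes (c) deterministic on a dense set.

### What is new in the proof

The recognition criterion, Lemma 4, appears to be new. It supplies a generator of a Sylow subgroup for every prime. The rest of the algorithm is a search through lists of length at most $L$.

| Task | In [2] | Here |
|---|---|---|
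| Density | Erdős–Pálfy estimates and a further count | One union bound |
| Abelian groups | The Karagiorgos–Poulakis basis algorithm, using Teske's discrete logarithms | Listing small subgroups |
| Recognition and decomposition | Hall subgroups, Schur–Zassenhaus, a randomized derived series, constructive presentations and membership tests, a normal Sylow subgroup algorithm, random group elements | Powers of generators and commutators |
| Finding the action | Recursive "deconjugation" | Guessing a root of unity and checking it |

We assume only elementary group theory, including Sylow's theorems, and the existence of primitive roots modulo odd prime powers. To drop the solvability hypothesis of [2], and only for that, we use Burnside's theorem that a finite group with cyclic Sylow subgroups is solvable [7, §10.1].

Several ideas are borrowed. From [2] we take the restriction to orders in which only small primes can act, and the use of roots of unity for one pair of primes at a time. Le Gall [4, §3] builds a cyclic complement from prime-power parts of generators. Lemmas 3 and 5 are forms of classical results (see [7, 10.1.10] and [6, Lemma 3.6]), and we include their proofs.

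## 2. The sets of orders

A prime $p\mid n$ divides $\varphi(n)$ exactly when $p^2\mid n$ or $p\mid q-1$ for some $q\mid n$. Hence $\mathcal E\subseteq\mathcal A$. For $n\in\hat{\mathcal D}$, either alternative forces $p\le\log\log n$, and so $n_p\le\log n\le L$. Thus $\hat{\mathcal D}\subseteq\mathcal E$, and likewise $\mathcal D\subseteq\mathcal A$.

**Lemma 2.** *Only $O(X/\log X)$ integers $n\le X$ lie outside $\mathcal E$.*

*Proof.* Put $y=L(\sqrt X)=(\log_2X)^2/4$. Suppose that $\sqrt X<n\le X$ and $n\notin\mathcal E$. Then some $p\mid\gcd(n,\varphi(n))$ has $n_p>y$.

If $p^2\mid n$, then $n$ is divisible by a power $p^e>y$ with $e\ge2$. Otherwise $p>y$, and $n$ is divisible by $p(jp+1)$ for some $1\le j\le X$. So the number of such $n$, divided by $X$, is at most

$$
\sum_{\substack{p^e>y\\ e\ge2}}\frac1{p^e}+\sum_{p>y}\sum_{j\le X}\frac1{jp^2}
\ \le\ \sum_{k\ge2}\frac{2}{\max(y,k^2)}+(1+\ln X)\sum_{k>y}\frac1{k^2}.
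$$

The right side is $O(y^{-1/2}+y^{-1}\log X)=O(1/\log X)$. ∎

## 3. Abelian groups

*Proof of Theorem 1(a).* Two abelian groups of order $n$ are isomorphic if and only if their Sylow $p$-subgroups are isomorphic for every $p$. This is automatic unless $p^2\mid n$. In that case $n_p\le L$, so trial division up to $L$ finds all the relevant primes.

For each such $p$, the Sylow $p$-subgroup of $\langle S\rangle$ is
$$P=\langle s^{n/n_p}:s\in S\rangle.$$
List its at most $L$ elements by starting from 1 and closing under multiplication by these generators. This takes $O(|S|L^2)$ group operations.

For $0\le i\le\log_p n_p$, count the number $N_i$ of solutions of $x^{p^i}=1$ in $P$. The number of cyclic factors of $P$ of order at least $p^i$ is $\log_p(N_i/N_{i-1})$. Hence the two groups are isomorphic if and only if all their counts agree. ∎

## 4. Recognizing coprime metacyclic groups

We write $y^x=x^{-1}yx$ and $[y,x]=y^{-1}y^x$. Recall that every subgroup of a cyclic normal subgroup is normal.

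**Lemma 3** (Hölder, Burnside, Zassenhaus). *A finite group $G$ is coprime metacyclic if and only if its Sylow subgroups are cyclic. In that case $G'$ and $G/G'$ are cyclic of coprime orders, and $G=\langle x\rangle\ltimes G'$ for every $x$ whose image generates $G/G'$.*

*Proof.* If $G$ is coprime metacyclic, then for each $p$ one of the two cyclic factors contains a Sylow $p$-subgroup. So the Sylow subgroups are cyclic.

Now suppose that the Sylow subgroups are cyclic. Then $G$ is solvable, by hypothesis in the setting of [2] and by Burnside's theorem in general. Each factor of the derived series is abelian with cyclic Sylow subgroups, hence cyclic.

In $\bar G=G/G'''$, the cyclic normal subgroup $\bar G''$ has an abelian automorphism group, so $\bar G'$ centralizes it. Since $\bar G'/\bar G''$ is cyclic, $\bar G'$ is abelian. Thus $G''=G'''$, and solvability gives $G''=1$. So $G'$ and $G/G'$ are cyclic.

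Let $xG'$ generate $G/G'$. The map $y\mapsto[y,x]$ is an endomorphism of $G'$. Its image $N$ is normal in $G$. The quotient $G/N$ is abelian, because $x$ centralizes $G'/N$. Hence $N=G'$ and the map is bijective. It sends $\langle x\rangle\cap G'$ to 1, so this intersection is trivial and $G=\langle x\rangle\ltimes G'$.

If a prime $p$ divided both $|x|$ and $|G'|$, then the subgroups of order $p$ in $\langle x\rangle$ and in $G'$ would generate a noncyclic group of order $p^2$. This is impossible, so the two orders are coprime. ∎

Let $G$ have order $n$, and let $p\mid n$. Call $t\in G$ a *$p$-witness* if $t^{n/p}\ne1$. Equivalently, $n_p$ divides the order of $t$. In that case $t^{n/n_p}$ has order exactly $n_p$.

**Lemma 4.** *Let $G=\langle S\rangle$ have order $n$, and put $C=\{[s,t]:s,t\in S\}$. Then $G$ is coprime metacyclic if and only if $S\cup C$ contains a $p$-witness for every $p\mid n$. In that case $p$ divides $|G'|$ if and only if $C$ contains a $p$-witness.*

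*Proof.* A $p$-witness yields a cyclic Sylow $p$-subgroup. So if every $p\mid n$ has a witness, then $G$ is coprime metacyclic by Lemma 3.

Conversely, let $G$ be coprime metacyclic. As $G'$ is cyclic, its subgroup $\langle C\rangle$ is normal in $G$. The generators of $G$ commute modulo $\langle C\rangle$, so $\langle C\rangle=G'$.

The order of a cyclic group is the least common multiple of the orders of the elements in any generating set. By Lemma 3, each $n_p$ divides either $|G'|$ or $|G/G'|$. In the first case it divides the order of an element of $C$. In the second it divides the order of $sG'$, and hence of $s$, for some $s\in S$.

Finally, a $p$-witness in $C\subseteq G'$ forces $p\mid |G'|$. ∎

*Proof of Theorem 1(b).* Compute $t^{n/p}$ for all $t\in S\cup C$ and all $p\mid n$, and apply Lemma 4. By repeated squaring this takes $O(|S|^2\log^2n)$ group operations. ∎

## 5. Isomorphism of coprime metacyclic groups

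Let $G$ be coprime metacyclic of order $n$. The test just described also returns

- the set $\Pi=\Pi(G)$ of primes dividing $|G'|$, and
- an element $g_p$ of order $n_p$ for every $p\mid n$.

Since $|G'|$ and $|G/G'|$ are coprime, $g_q\in G'$ for $q\in\Pi$, and so $G'=\prod_{q\in\Pi}\langle g_q\rangle$. Conjugation by an element of $G$ raises all elements of $\langle g_q\rangle$ to the same power. These exponents define a homomorphism

$$\rho_G\colon G\to W=\prod_{q\in\Pi}(\mathbb Z/n_q)^\times,$$

which does not depend on the choice of the $g_q$. For $p\mid n$ with $p\notin\Pi$, put $r_p(G)=\rho_G(g_p)$.

**Lemma 5.** *Coprime metacyclic groups $G$ and $H$ of order $n$ are isomorphic if and only if $\Pi(G)=\Pi(H)$ and $\langle r_p(G)\rangle=\langle r_p(H)\rangle$ for every $p\mid n$ outside this set.*

*Proof.* The set $\Pi$ and the subgroup $\rho_G(G)\le W$ are isomorphism invariants. The group $\langle r_p(G)\rangle$ is the image of a Sylow $p$-subgroup of $G$, so it is the unique Sylow $p$-subgroup of the abelian group $\rho_G(G)$. Thus the conditions are necessary.

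Suppose that they hold, and write $h_p$ for the chosen elements of $H$. After replacing each $h_p$ with $p\notin\Pi$ by a power with exponent prime to $p$, we may assume that $r_p(G)=r_p(H)$. Put
$$x=\prod_{p\mid n,\ p\notin\Pi}g_p,\qquad \tilde x=\prod_{p\mid n,\ p\notin\Pi}h_p,$$
with the factors in any order.

For $p\notin\Pi$, the image of $g_p$ in $G/G'$ has order $n_p$. So $xG'$ generates $G/G'$, and likewise $\tilde xH'$ generates $H/H'$. By Lemma 3,
$$G=\langle x\rangle\ltimes G',\qquad H=\langle\tilde x\rangle\ltimes H'.$$
Here $|x|=|\tilde x|$ and $\rho_G(x)=\rho_H(\tilde x)$. Hence $x\mapsto\tilde x$ and $g_q\mapsto h_q$ for $q\in\Pi$ define an isomorphism. ∎

*Proof of Theorem 1(c).* Compute $\Pi$ and the Sylow generators in both groups, and answer "no" if the two sets $\Pi$ differ. It remains to compare $\langle r_p(G)\rangle$ with $\langle r_p(H)\rangle$ for each $p\mid n$ outside $\Pi$.

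If $p\nmid\varphi(n)$, both groups are trivial, because $|W|$ divides $\varphi(n)$. Otherwise $n_p\le L$, since $n\in\mathcal E$. Both groups then have at most $L$ elements, and we can list and compare them once we know their generators.

So fix such a $p$, and fix $q\in\Pi$. The $q$-coordinate of $r_p(G)$ is the unique residue $u$ modulo $n_q$ with

$$g_p^{-1}g_qg_p=g_q^{\,u}.\tag{1}$$

It satisfies $u^d=1$, where $d=\gcd(n_p,\varphi(n_q))\le L$. If $d=1$, then $u=1$. Otherwise $p\mid q-1$, so $q$ is odd and $(\mathbb Z/n_q)^\times$ is cyclic. Then $u=z^{\varphi(n_q)/d}$ for exactly $\varphi(n_q)/d\ge n_q/(2L)$ residues $z$.

Choose a uniformly random integer $z$ with $0\le z<2^{\lceil\log_2n_q\rceil}$, and test whether $z^{\varphi(n_q)/d}\bmod n_q$ satisfies (1). Each guess succeeds with probability at least $1/(4L)$, and a wrong value is never accepted. Treat $H$ in the same way.

The two groups together require at most $2L$ coordinates, since $n$ has at most $\log_2n$ prime divisors. Given $0<\varepsilon<1$, allow $\lceil4L\ln(2L/\varepsilon)\rceil$ guesses for each coordinate. The algorithm then runs in polynomial time, reports failure with probability at most $\varepsilon$, and otherwise answers correctly by Lemma 5. ∎

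This completes the proof of Theorem 1.

## 6. A supplement: removing the randomness

The only random choices above were the integers $z$. A theorem of Martin lets us avoid them for almost all $n$.

Let $\mathcal B$ be the set of odd prime powers $Q$ that have no primitive root in $[1,(\log_2Q)^{25}]$. By [5, Theorem 1] with $\varepsilon=1/2$ and $\eta=3/4$, all but $O(Y^{1/2})$ odd prime powers $q^f\le Y$ have a primitive root of size $O\big((\omega(q-1)^2\log q)^8\big)$. Here $\omega$ counts distinct prime factors, so this size is $O(\log^{24}q)$. Hence $\mathcal B$ has $O(Y^{1/2})$ elements up to $Y$, and $\sum_{Q\in\mathcal B}1/Q$ converges.

**Corollary 6.** *There is a dense set of orders on which the test in Theorem 1(c) can be made deterministic.*

*Proof.* Remove from $\mathcal E$ every $n$ that has a divisor $Q\in\mathcal B$ with $Q>L(n)$. Up to $X$ this removes at most
$$\sqrt X+X\sum_{Q\in\mathcal B,\ Q>L(\sqrt X)}\frac1Q=o(X)$$
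integers, so the remaining set is dense.

For a remaining $n$ and an odd $q\mid n$, either $n_q\le L$ or $n_q\notin\mathcal B$. In both cases $n_q$ has a primitive root at most $(\log_2n)^{25}$. So the solution of (1) is among the polynomially many residues
$$z^{j\varphi(n_q)/d}\bmod n_q,\qquad 1\le z\le(\log_2n)^{25},\quad 0\le j<d.$$
Test them all in place of the random guesses. ∎
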